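# Poisson and Dirac Structures on Finite-Dimensional Reductions of Partial Differential Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Druzhkov proved that a local Hamiltonian operator invariant under a symmetry induces a Poisson bivector on the finite-dimensional system of invariant solutions. For $(1+1)$-dimensional evolution systems, we extend this theorem in two directions. The operator may be nonlocal, and the reduced system may be any finite-dimensional intersection of two coisotropic subsystems of complementary codimensions. Such an intersection carries a Dirac structure, which is preserved by the dynamics and is Poisson when the operator is local. Symmetry reductions and periodic chains of canonical Bäcklund transformations are special cases. Dirac structures cannot be avoided: the symmetry reduction of an operator with odd degree of nonlocality is nowhere a bivector. The examples include the quadratic Toda bracket, obtained from the nonlocal structure of the nonlinear Schrödinger equation.

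## 1. Introduction

Finite-dimensional reductions of Hamiltonian PDEs tend to be Hamiltonian. The most general form of this principle known to us is due to Druzhkov [1]. If a local Hamiltonian operator $H$ is invariant under a symmetry with characteristic $\varphi$, then, under regularity conditions, the system $\varphi=0$ inherits a Poisson bivector. For $(1+1)$-dimensional evolution systems, Theorem 3 of [1] gives this bivector explicitly.

Two common situations lie outside that theorem. First, many Hamiltonian operators are nonlocal, for instance the second structure of the nonlinear Schrödinger (NLS) equation. Second, many reductions are not given as zeros of a symmetry, for instance periodic chains of Bäcklund transformations. We treat both by one construction.

**The main idea.** Suppose that a system of ordinary differential equations is split into two groups, $F=0$ and $G=0$, each coisotropic for $H$. A covector on its solution space is a solution of the adjoint linearized system $l_F^*p+l_G^*q=0$. The vector
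$$
Hl_F^*p=-Hl_G^*q
$$
is tangent to both groups of equations, and hence to the solution space. The obstruction to the Jacobi identity for this assignment is a difference of two boundary terms, one from each group. A boundary term on a coisotropic subsystem depends on arbitrary functions, so it is determined by its total derivative. Both terms therefore equal the boundary term in the Jacobi identity for $H$, and they cancel. The argument survives when $H$ is a linear relation rather than an operator.

Theorem 1 is the general result. Theorem 2 applies it to symmetries and contains Theorem 3 of [1] as its local case. Theorem 3 describes the degeneracy of the reduced structure and proves the parity obstruction. Theorem 4 treats Bäcklund transformations.

Hamiltonian structures of stationary flows go back to Bogoyavlenskii and Novikov [2] and Mokhov [3]; see also [4, 5]. Presymplectic structures and conservation laws are reduced in [6], and the dressing chain is studied in [7]. We describe nonlocal operators by Dirac structures, following Dorfman [8] and De Sole and Kac [9]. Coisotropic graphs and tangent lifts are standard devices [10, 11].

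The idea that coisotropic intersections inherit a bracket comes from finite-dimensional derived geometry [12, 13, 14], where the degree of the bracket is shifted. Theorem 1 is a variational counterpart, in which the result is an ordinary Dirac structure on a manifold. For local $H$, the operator $Hl_F^*$ plays the role of a Lagrange anchor in the sense of [15, 16]. Our proofs do not use these works. To our knowledge, Theorems 1–4 are new, apart from the local and presymplectic cases of Theorem 2.

Section 2 fixes notation and recalls the duality for linear ODEs. Section 3 introduces Dirac pairs and coisotropic subsystems. Section 4 proves the main theorem, Section 5 applies it to invariant solutions, and Section 6 gives examples.

## 2. Basic notation and concepts

### 2.1. Evolution systems

Let $\mathcal E$ be an evolution system $u_t=\Psi$ for $u=(u^1,\dots,u^m)$, or an open subset of it. Its coordinates are $t$, $x$ and the $x$-derivatives $u^i_k$, and $\mathcal F$ is its algebra of smooth functions. We write $D$ for the total $x$-derivative, $E_\xi$ for the evolutionary field with characteristic $\xi$, and $\mathrm E$ for the Euler operator. The linearization of $F$ is $l_F\xi=E_\xi F$. The total $t$-derivative is $Y=\partial_t+E_\Psi$. Differential forms are taken modulo $dt$ and $dx$, and their differential is $\delta$.

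An *operator* is a matrix polynomial in $D$. The Green formula
$$
p\cdot\Delta\xi-\Delta^*p\cdot\xi=D\,\Gamma_\Delta(\xi,p) \tag{2.1}
$$
defines a unique bidifferential operator $\Gamma_\Delta$. By uniqueness,
$$
\Gamma_{\Delta\nabla}(\xi,p)=\Gamma_\Delta(\nabla\xi,p)+\Gamma_\nabla(\xi,\Delta^*p),\qquad
\Gamma_{\Delta^*}(p,\xi)=-\Gamma_\Delta(\xi,p). \tag{2.2}
$$
We abbreviate $\Gamma_{l_F}$ to $\Gamma_F$. Substituting $\delta u$ for $\xi$ gives a $1$-form $\Gamma_F(\delta u,p)$.

Let $I_F$ be the ideal generated by all $D^kF^i$. We call $F=0$ a *subsystem* if $Y(I_F)\subset I_F$. Modulo an ideal $I$, operators and vector fields are compared coefficientwise. Two $1$-forms are congruent if they differ by a sum of forms $h\,\delta h'$ with $h$ or $h'$ in $I$.

**Lemma 1.** *Let $I$ be a $D$-stable ideal. If $D(\Delta k)\in I$ for every vector function $k$, then $\Delta\equiv0 \pmod I$.*

**Proof.** Taking for $k$ the basis vectors multiplied by $1,x,x^2,\dots$, we find $D\circ\Delta\equiv0$. Modulo $I$, the operators $\Delta$ and $D\circ\Delta$ have the same leading coefficient. ∎

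At a point $s$, the Taylor expansion $h\mapsto\sum_k D^kh(s)z^k/k!$ turns operators into operators over $\mathcal O=\mathbb R[[z]]$, with $D=d/dz$. We use two classical facts. The ring $\mathcal O[D]$ is a Noetherian domain, so it has a skew field of fractions. An $\mathcal O[D]$-module that is finitely generated over $\mathcal O$ has an $\mathcal O$-basis annihilated by $D$ [17, §8].

### 2.2. Finite-dimensional systems

A subsystem $\Phi=0$ of $m$ equations is *finite-dimensional* if it satisfies three conditions:

- the zero set $S$ of $I_\Phi$ is a finite-dimensional manifold;
- the map $(t,x)\colon S\to\mathbb R^2$ is a submersion;
- locally, $\mathcal F/I_\Phi=C^\infty(S)$.

By the implicit function theorem, the determinant condition of [1, Theorem 3] implies these properties. Let $V$ be the vertical tangent bundle of $S$, of rank $N$.

For an $m\times m$ operator $\Delta$ over a differential ring $R$, put $\mathcal M(\Delta)=R[D]^{1\times m}/R[D]^{1\times m}\Delta$. The next lemma is a form of Lagrange's duality.

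**Lemma 2.** *Let $R$ be $\mathcal O$ or the ring of germs at a point $s\in S$. Suppose that $\mathcal M(\Delta)$ has an $R$-basis of $n$ elements annihilated by $D$. Then so does $\mathcal M(\Delta^*)$. Moreover, $\ker\Delta$ and $\ker\Delta^*$ are free of rank $n$ over the $D$-constants, with bases dual under $\Gamma_\Delta$. In the case of germs, the Taylor series of these bases at nearby points are bases of the kernels in $\mathcal O^m$.*

**Proof.** We first check that right multiplication by $\Delta$ is injective. For $R=\mathcal O$, the module $\mathcal M(\Delta)$ is torsion over $\mathcal O[D]$, so $\Delta$ is invertible over the skew field. For germs, finite generation means that some power $D^k\cdot 1$ is a left multiple of $\Delta$ plus an operator of lower order. This identity holds near $s$, so the previous case applies at every nearby point.

Thus $\Delta$ and $D\cdot1_n$ give two free resolutions of $\mathcal M(\Delta)$. They are homotopy equivalent, so there are operators with
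$$
\begin{gathered}
D\mathsf a=\mathsf b\Delta,\qquad \mathsf a'\mathsf a=1-\mathsf h\Delta,\qquad \mathsf b'\mathsf b=1-\Delta\mathsf h,\\
\Delta\mathsf a'=\mathsf b'D,\qquad \mathsf a\mathsf a'=1-\mathsf h'D,\qquad \mathsf b\mathsf b'=1-D\mathsf h'.
\end{gathered}
$$
The adjoint identities form a homotopy equivalence between $\Delta^*$ and $-D\cdot 1_n$, which proves the first claim. The operators $\mathsf a'$ and $\mathsf b^*$ map the $D$-constant vectors isomorphically onto $\ker\Delta$ and $\ker\Delta^*$. For $\Delta\xi=0$ and $Dc=0$, formula (2.2) gives
$$
\Gamma_\Delta(\xi,\mathsf b^*c)=\Gamma_{\mathsf b\Delta}(\xi,c)=\Gamma_{D\mathsf a}(\xi,c)=\mathsf a\xi\cdot c .
$$
Hence the images of the standard basis are dual. All the identities persist under Taylor expansion at nearby points. ∎

The lemma applies to $l_\Phi$. Indeed, $\mathcal M(l_\Phi)$ is the module of $1$-forms modulo $I_\Phi$. Choose coordinates $t,x,w^1,\dots,w^N$ on $S$ with $Dw^i=0$. Every function is congruent to a function of these coordinates, so the $\delta w^i$ generate this module. They are independent, since they are independent on $S$.

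We therefore identify
$$
V_s=\ker l_\Phi\subset\mathcal O^m,\qquad V_s^*=\ker l_\Phi^*\subset\mathcal O^m, \tag{2.3}
$$
where $\psi\in\ker l_\Phi^*$ stands for the covector $\Gamma_\Phi(\cdot,\psi)$.

A *Dirac structure on $S$* is a smooth subbundle of $V\oplus V^*$ that is maximal isotropic, closed under the fibrewise Courant–Dorfman bracket, and invariant under $D$ and $Y$. A function $h$ is *admissible* if $(Z,\delta h)$ is a section of this subbundle for some $Z$. The formula $\{h,h'\}=Z(h')$ makes the admissible functions a Poisson algebra [18]. The admissible constants of motion form a subalgebra. A Dirac structure is the graph of a Poisson bivector exactly when it meets $V$ trivially.

## 3. Hamiltonian operators as Dirac pairs

### 3.1. Dirac pairs

On $\mathcal F^m\oplus\mathcal F^m$, put $\langle(\xi,P),(\xi',P')\rangle=P\cdot\xi'+P'\cdot\xi$. For $m\times m$ operators $A$ and $B$, define
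$$
Mf=(Af,Bf),\qquad M^\dagger(\xi,P)=B^*\xi+A^*P,\qquad L=\operatorname{im}M .
$$
For a vector field $Z$, the operator $Z(M)$ is obtained by applying $Z$ to the coefficients of $M$.

**Definition 1.** We call $M=(A,B)$ a *Dirac pair* if the following conditions hold.

- (D1) $M^\dagger M=0$. Equivalently, $\langle Mf,Mf'\rangle=D\sigma(f,f')$ for a bidifferential operator $\sigma$.
- (D2) $W_1A+W_2B=1$ for some operator $W=(W_1,W_2)$.
- (D3) There is a tridifferential operator $\tau_0$ such that, with $Z_\nu=E_{Af_\nu}$,
$$
\langle Z_1(M)f_2-Z_2(M)f_1,\,Mf_3\rangle+\langle Z_3(M)f_1,\,Mf_2\rangle=D\tau_0(f_1,f_2,f_3).
$$

Conditions (D1) and (D2) imply that, for some operator $K$,
$$
MW+KM^\dagger=1,\qquad\text{so that}\qquad \ker M^\dagger=\operatorname{im}M. \tag{3.1}
$$
To see this, put $K_0f=(W_2^*f,W_1^*f)$ and $K=K_0-MWK_0$. The square matrix with rows $W,M^\dagger$ is then a left inverse of the matrix with columns $M,K$. Over $\mathcal O[D]$ a left inverse is also a right inverse, so (3.1) holds at every point.

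By formula (3.3) below, (D3) says that $L$ is closed under the variational Courant–Dorfman bracket. There are three basic sources of Dirac pairs.

1. A local Hamiltonian operator $H$ gives the pair $(H,1)$.
2. A local symplectic operator $\Omega$ gives the pair $(1,\Omega)$.
3. A rational pseudodifferential operator over a differential field has a minimal decomposition $H=AB^{-1}$, which satisfies (D2) [19]. It is Hamiltonian if and only if $\operatorname{im}M$ is a Dirac structure [9, §6]. Thus every rational Hamiltonian operator gives a Dirac pair wherever the coefficients of $A$, $B$, $W$ are regular.

Put $\Lambda_\varphi=\operatorname{diag}(l_\varphi,-l_\varphi^*)$. A field $X=E_\varphi$ or $X=\partial_t+E_\varphi$ *preserves* $L$ if, for some operator $C_X$,
$$
\Lambda_\varphi M-X(M)=MC_X. \tag{3.2}
$$
For $H=AB^{-1}$, applying $M^\dagger$ shows that this is the usual condition $X(H)=l_\varphi H+Hl_\varphi^*$. If $(\varphi,\mathrm E(h))\in L$, then $E_\varphi$ preserves $L$, because the bracket with this element is the Lie derivative. *From now on we assume that $Y$ preserves $L$.*

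Consider pairs $e_\nu=(Z_\nu,\alpha_\nu)$, $\nu=1,2,3$, each consisting of an evolutionary field and a $1$-form. Put
$$
\langle e_1,e_2\rangle=\alpha_1(Z_2)+\alpha_2(Z_1),\qquad
[e_1,e_2]=\big([Z_1,Z_2],\ \mathcal L_{Z_1}\alpha_2-Z_2\lrcorner\,\delta\alpha_1\big),
$$
and
$$
\mathsf T_1=\langle e_1,e_3\rangle,\qquad \mathsf T_2=\langle[e_1,e_2],e_3\rangle,\qquad \mathsf T_3=\langle\mathcal L_Ye_1,e_3\rangle .
$$
These expressions measure isotropy, integrability and $Y$-invariance. They share two properties.

- (P1) For fixed $Z_\nu$, each $\mathsf T_j$ is linear in the triple $(\alpha_1,\alpha_2,\alpha_3)$, and $\mathsf T_j(Z_\nu,D\alpha_\nu)=D\,\mathsf T_j(Z_\nu,\alpha_\nu)$.
- (P2) If $Y$ and the $Z_\nu$ preserve a $D$-stable ideal $I$, then $\mathsf T_j$ modulo $I$ depends only on $Z_\nu$ and $\alpha_\nu$ modulo $I$.

The first holds because $D$ commutes with $Y$, $Z_\nu$ and $\delta$. The second holds because Lie derivatives and contractions along fields preserving $I$ descend to the quotient.

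Identify $(\xi,P)$ with $(E_\xi,P\cdot\delta u)$. For pairs of this form, the definition of the bracket gives
$$
\mathsf T_2=\langle Z_1e_2-Z_2e_1,e_3\rangle+\langle Z_3e_1,e_2\rangle, \tag{3.3}
$$
where the fields act on components. Similarly,
$$
\mathsf T_3=\langle Ye_1-\Lambda_\Psi e_1,e_3\rangle+D\Gamma_\Psi(\xi_3,P_1).
$$
For $e_\nu=Mf_\nu$ we obtain $\mathsf T_j=D\tau_j(f)$, where
$$
\begin{aligned}
\tau_1&=\sigma(f_1,f_3),\\
\tau_2&=\tau_0(f_1,f_2,f_3)+\sigma(Z_1f_2-Z_2f_1,f_3)+\sigma(Z_3f_1,f_2),\\
\tau_3&=\sigma(Yf_1-C_Yf_1,f_3)+\Gamma_\Psi(Af_3,Bf_1).
\end{aligned} \tag{3.4}
$$

### 3.2. Coisotropic subsystems

Let $F=0$ be a subsystem of $d$ equations. The linear system
$$
\Theta(f,p):=(Bf-l_F^*p,\ l_FAf)=0
$$
says that $Mf$ consists of a tangent vector and a conormal covector.

**Definition 2.** The subsystem is *coisotropic* if the general solution of $\Theta=0$ is freely parametrized by $d$ functions. This means that there are operators $\kappa=(\iota,\beta)$ with $d$ columns, $\kappa'$ and $\Theta'$ such that
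$$
\Theta\kappa\equiv0,\qquad \kappa'\kappa\equiv1,\qquad \kappa\kappa'+\Theta'\Theta\equiv1\pmod{I_F}.
$$

For a local operator, the usual condition $l_FHl_F^*\equiv0$ implies Definition 2. One takes $\kappa p=(l_F^*p,p)$ and $\kappa'(f,p)=p$.

**Lemma 3.** *Let $F=0$ be coisotropic, and let $(f_\nu,p_\nu)=\kappa k_\nu$ with $k_\nu\in\mathcal F^d$. Then the fields $Z_\nu=E_{Af_\nu}$ preserve $I_F$, and*
$$
\mathsf T_j\big(Z_\nu,\Gamma_F(\delta u,p_\nu)\big)\equiv-\tau_j(f)\pmod{I_F},\qquad j=1,2,3.
$$

**Proof.** The first claim follows from $Z_\nu F=l_FAf_\nu\equiv0$. By the Green formula,
$$
Bf_\nu\cdot\delta u\equiv l_F^*p_\nu\cdot\delta u=p_\nu\cdot\delta F-D\Gamma_F(\delta u,p_\nu)\equiv-D\Gamma_F(\delta u,p_\nu).
$$
Properties (P1) and (P2) now give
$$
D\Big(\tau_j(f)+\mathsf T_j\big(Z_\nu,\Gamma_F(\delta u,p_\nu)\big)\Big)\equiv0 .
$$
For fixed $k_1$ and $k_2$, the expression in parentheses is a linear differential operator applied to the arbitrary function $k_3$. Lemma 1 completes the proof. ∎

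## 4. Finite-dimensional intersections

Let $F=0$ and $G=0$ be coisotropic subsystems of $m_1$ and $m_2$ equations, where $m_1+m_2=m$. Suppose that $\Phi=(F,G)$ defines a finite-dimensional system $S$. By (2.3), a covector at $s\in S$ is a pair $(p,q)$ with $l_F^*p+l_G^*q=0$.

**Theorem 1.** *The subspaces*
$$
L_s=\{(\xi,(p,q))\in V_s\oplus V_s^*\ :\ B^*\xi+A^*l_F^*p=0\} \tag{4.1}
$$
*form a Dirac structure $L_S$ on $S$. If $M=(H,1)$, then $L_S$ is the graph of the Poisson bivector*
$$
\Pi\big((p,q),\cdot\big)=Hl_F^*p .
$$
*If both subsystems are coisotropic for a pencil of local Hamiltonian operators, the resulting bivectors form a Poisson pencil.*

**Proof.** Let $\kappa_1=(\iota_1,\beta_1)$ and $\kappa_2=(\iota_2,\beta_2)$ be the parametrizations from Definition 2. Define an $m\times m$ operator by $\iota(k,k')=\iota_1k-\iota_2k'$.

*Step 1: parametrization.* We work on $S$, over either $\mathcal O$ or the ring of germs. If $\iota(k,k')=0$, put
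$$
f=\iota_1k=\iota_2k',\qquad \xi=Af,\qquad p=\beta_1k,\qquad q=-\beta_2k'. \tag{4.2}
$$
Then $l_F\xi=0$, $l_G\xi=0$ and $l_F^*p=Bf=-l_G^*q$. The equation in (4.1) follows from (D1).

Conversely, let $(\xi,(p,q))$ satisfy these linear equations. By (3.1), we have $(\xi,l_F^*p)=Mf$ for some $f$. Definition 2 then gives $(f,p)=\kappa_1k$ and $(f,-q)=\kappa_2k'$. The inverse of (4.2) is given by differential operators:
$$
f=W(\xi,l_F^*p),\qquad k=\kappa_1'(f,p),\qquad k'=\kappa_2'(f,-q). \tag{4.3}
$$
In particular, $L_s\cong\ker\iota\subset\mathcal O^m$.

*Step 2: isotropy.* The case $j=1$ of Lemma 3 is an identity between bidifferential operators, so it also holds for formal series. For two elements of $L_s$ it gives
$$
\Gamma_F(\xi_1,p_3)+\Gamma_F(\xi_3,p_1)=-\sigma(f_1,f_3),\qquad
\Gamma_G(\xi_1,q_3)+\Gamma_G(\xi_3,q_1)=\sigma(f_1,f_3).
$$
The sum of the left-hand sides is the pairing of the two elements. Hence $L_s$ is isotropic, and $\dim L_s\leqslant N$.

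*Step 3: dimension.* We work over $\mathcal O$. Apply (4.2) to the generators of $\mathcal M(\iota)$. This defines a homomorphism
$$
\mathcal M(l_\Phi)\oplus\mathcal M(l_\Phi^*)\to\mathcal M(\iota),
$$
which is surjective by (4.3). So $\mathcal M(\iota)$ is finitely generated over $\mathcal O$, and Lemma 2 gives
$$
\dim\ker\iota^*=\dim\ker\iota=\dim L_s .
$$
For an arbitrary $(\xi,(p,q))\in V_s\oplus V_s^*$, put $\chi=B^*\xi+A^*l_F^*p$. Since $B\iota_1=l_F^*\beta_1$ and $l_FA\iota_1=0$, we have
$$
\iota_1^*\chi=\beta_1^*l_F\xi+(l_FA\iota_1)^*p=0 .
$$
Replacing $l_F^*p$ by $-l_G^*q$, we get $\iota_2^*\chi=0$ in the same way. Thus $L_s$ is the kernel of a linear map $V_s\oplus V_s^*\to\ker\iota^*$. It follows that $2N\leqslant2\dim L_s$, and therefore $\dim L_s=N$.

*Step 4: smoothness and $D$-invariance.* Lemma 2 provides a local frame of $V\oplus V^*$ annihilated by $D$. Let $\chi_1,\dots,\chi_{2N}$ be the values of $\chi$ on this frame. In the corresponding fibre coordinates $c^i$, the subspace $L_s$ is given by
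$$
\sum_i c^iD^k\chi_i(s)=0\qquad\text{for all }k\geqslant0 .
$$
This system has rank $N$ at every point. Any $N$ of its equations that are independent at one point therefore define $L_S$ nearby, so $L_S$ is smooth.

Applying $D$ to the equations shows that $Dc$ is a section of $L_S$ whenever $c$ is. Hence $L_S$ is $D$-invariant and has local frames with $Dc=0$. The elements of such a frame solve the equations of Step 1 in the ring of germs.

*Step 5: integrability and $Y$-invariance.* Take three elements $e_\nu$ of such a frame. Write them in the form (4.2), and extend $k_\nu$ and $k'_\nu$ arbitrarily to germs on $\mathcal E$. Put
$$
(f_\nu,p_\nu)=\kappa_1k_\nu,\qquad (f'_\nu,-q_\nu)=\kappa_2k'_\nu,\qquad Z_\nu=E_{Af_\nu},\qquad Z'_\nu=E_{Af'_\nu}.
$$
Modulo $I_\Phi=I_F+I_G$, we have $f_\nu\equiv f'_\nu$ and $Z_\nu\equiv Z'_\nu$. Since $Z_\nu$ preserves $I_F$ and $Z'_\nu$ preserves $I_G$, both fields preserve $I_\Phi$. Formulas (3.4) then show that $\tau_j(f)\equiv\tau_j(f')$. By (P1), (P2) and Lemma 3, on $S$ we obtain
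$$
\mathsf T_j(e_\nu)=\mathsf T_j\big(Z_\nu,\Gamma_F(\delta u,p_\nu)\big)+\mathsf T_j\big(Z'_\nu,\Gamma_G(\delta u,q_\nu)\big)=-\tau_j(f)+\tau_j(f')=0 .
$$
Thus $[e_1,e_2]$ and $\mathcal L_Ye_1$ are sections of $L_S^\perp=L_S$. By the Leibniz rule and isotropy, the same holds for arbitrary sections of $L_S$.

Finally, for $M=(H,1)$ the equation in (4.1) reads $\xi=Hl_F^*p$. So $L_S$ meets $V$ trivially and is the graph of a Poisson bivector. This bivector is linear in $H$, which proves the statement on pencils. ∎

The relation between Hamiltonians and their flows is inherited as well. Suppose that a density $h$ satisfies $h\equiv Dh_1\pmod{I_F}$ and $h\equiv Dh_2\pmod{I_G}$. We call $\mathcal R(h)=(h_2-h_1)|_S$ a *reduction* of $h$. It satisfies $D\mathcal R(h)=0$.

**Proposition 1.** *Suppose that $(\eta,\mathrm E(h))\in L$ and that $E_\eta$ preserves $I_F$ and $I_G$. Then $(E_\eta|_S,\delta\mathcal R(h))$ is a section of $L_S$. If $h'$ is another such density, then $\{\mathcal R(h),\mathcal R(h')\}$ is a reduction of the bracket density $E_\eta h'$.*

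**Proof.** Integrating by parts, and changing $h_1$ and $h_2$ by elements of $I_F$ and $I_G$, we may write
$$
h=Dh_1+p\cdot F=Dh_2-q\cdot G .
$$
On $S$ this gives $\mathrm E(h)=l_F^*p=-l_G^*q$. Hence $(\eta,(p,q))$ satisfies (4.1).

Put $\psi=(p,q)$, so that $D(h_2-h_1)=\psi\cdot\Phi$. Apply $E_k$ for an arbitrary $k$. Since $l_\Phi^*\psi\equiv0$, we get
$$
D\big(E_k(h_2-h_1)-\Gamma_\Phi(k,\psi)\big)\equiv0\pmod{I_\Phi}.
$$
By Lemma 1, the covector $\delta\mathcal R(h)$ is $\psi$. For the last claim, apply $E_\eta$ to the congruences $h'\equiv Dh'_i$. ∎

**Remark 1.** For nonlocal $H$, Definition 2 cannot be replaced by the formal condition $l_FHl_F^*=0$. Take
$$
H=\begin{pmatrix}0&1\\-1&D^{-1}\end{pmatrix},\qquad M(P,r)=\big((Dr,\ r-P),\ (P,\ Dr)\big),
$$
with $\Psi=0$, $F=u^1$ and $G=u^2_x-\tfrac12u^1$. Then $l_FHl_F^*=l_GHl_G^*=0$ and $N=1$. Taking arbitrary constants for $P$ and $r$ shows that (4.1) is the whole of $V_s\oplus V_s^*$, which is not isotropic.

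## 5. Invariant solutions

### 5.1. Reductions by symmetries

Let $X=E_\varphi$ be a symmetry of $\mathcal E$ such that $\varphi=0$ defines a finite-dimensional system $\mathcal E_X$.

**Theorem 2.** *If $X$ preserves a Dirac pair $(A,B)$, then the subspaces*
$$
L_s=\{(\xi,\Gamma_\varphi(\cdot,p))\ :\ l_\varphi\xi=0,\ \ l_\varphi^*p=0,\ \ B^*\xi+A^*p=0\} \tag{5.1}
$$
*form a Dirac structure on $\mathcal E_X$. Suppose further that $X(h)=Dh_2$, $(\eta,\mathrm E(h))\in L$ and $[X,E_\eta]=0$. Then the restriction of $(E_\eta,\delta h_2)$ is a section of this structure. The bracket of two such functions $h_2$, $h_2'$ is the restriction of a $D$-primitive of $X(E_\eta h')$.*

**Proof.** Introduce $m$ new dependent variables $v$. Let a dot denote the derivative at $\varepsilon=0$ under the substitution $u\mapsto u+\varepsilon v$, $f\mapsto f+\varepsilon\dot f$, where $\dot f$ is an independent argument. For $(\xi,P)=Mf$, define the tangent pair by
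$$
\hat M(f,\dot f)=\big((\xi,\dot\xi),\ (\dot P,P)\big).
$$
The pairing of two such elements is the dot of the original pairing. By the chain rule, $E_{(\xi,\dot\xi)}$ acts on a coefficient $\dot c$ as the dot of $E_\xi c$. Applying the dot to (D1)–(D3) therefore shows that $\hat M$ is a Dirac pair. Applying it to (3.2) shows that $\hat M$ is preserved by the system $u_t=\Psi$, $v_t=l_\Psi v$.

Since $X$ is a symmetry, $G=v-\varphi$ defines a subsystem. On it we have $l_G=(-l_\varphi,1)$, and the dot acts on the coefficients of $M$ as $X$. The components of $\Theta$ are
$$
P-p,\qquad \dot P+l_\varphi^*p,\qquad \dot\xi-l_\varphi\xi .
$$
After eliminating $p=Bf$, the last two combine into
$$
M\dot f+X(M)f-\Lambda_\varphi Mf=M(\dot f-C_Xf).
$$
By (D2), the system $\Theta=0$ is equivalent, through differential operators, to $p=Bf$, $\dot f=C_Xf$. So $G=0$ is coisotropic. The case $\varphi=0$ shows that $F=v$ is coisotropic too.

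The intersection is $\mathcal E_X$. Its covectors are the pairs $(p,-p)$ with $l_\varphi^*p=0$, and they act by $\Gamma_\varphi(\cdot,p)$. Formula (4.1) becomes (5.1).

For the remaining claims, apply Proposition 1 to the density $E_vh$, with $h_1=0$. Its Euler derivative is $(E_v\mathrm E(h),\mathrm E(h))$, which $\hat M$ relates to $(\eta,E_v\eta)$. The latter field preserves $I_F$, and it preserves $I_G$ because $[X,E_\eta]=0$. ∎

**Remark 2.** For a local operator, Theorem 2 gives the bivector $\Pi(\Gamma_\varphi(\cdot,p),\cdot)=Hp$. This is the bivector of [1, Theorem 3]. Indeed, the fields $w_{j\,0}$ used there satisfy $\Gamma_\varphi(w_{j\,0},p)=-p_j$, so that formula also sends $\Gamma_\varphi(\cdot,p)$ to $Hp$. For a pair $(1,\Omega)$, Theorem 2 gives a closed $2$-form, as in [6].

### 5.2. Degeneracy of the reduced structure

Suppose that $\mathcal M(B)$ is finitely generated over $\mathcal O$ at the point $s$. This holds, for example, if the leading coefficient of $B$ is invertible there. We then call $n=\dim\ker B$ the *degree of nonlocality* at $s$.

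**Theorem 3.** *In the setting of Theorem 2,*
$$
L_s\cap V_s=\ker l_\varphi\cap\ker B^*,\qquad L_s\cap V_s^*=\ker l_\varphi^*\cap\ker A^* .
$$
*If the degree of nonlocality at $s$ is $n$, then*
$$
\dim(L_s\cap V_s)\equiv n\pmod 2 .
$$
*In particular, for odd $n$ the space $L_s$ is not the graph of a bivector.*

**Proof.** The first two formulas follow from (5.1).

By (D1), the operator $A$ maps $\ker B$ to $\ker B^*$. This map is injective by (D2), and hence bijective by Lemma 2. The form
$$
\mathsf g(f,f')=\Gamma_B(f,Af')
$$
on $\ker B$ is therefore nondegenerate. By (2.2), it equals $\Gamma_{A^*B}(f,f')$. Since $A^*B$ is skew-adjoint, $\mathsf g$ is symmetric.

On $\mathcal E_X$ we have $X(M)=0$. Writing $C=C_X$, condition (3.2) becomes
$$
l_\varphi A=AC,\qquad l_\varphi^*B=-BC .
$$
So $C$ acts on $\ker B$. By (2.2), for $f,f'\in\ker B$,
$$
\mathsf g(Cf,f')=\Gamma_{BC}(f,Af')=-\Gamma_{l_\varphi^*B}(f,Af')=-\Gamma_B(f,l_\varphi Af')=-\mathsf g(f,Cf').
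$$
Thus $C$ is skew-symmetric with respect to $\mathsf g$, and its kernel in $\ker B$ has even codimension. Finally, $A$ maps this kernel isomorphically onto $\ker l_\varphi\cap\ker B^*$. ∎

**Remark 3.** For local $H$, the kernel of $\Pi$ is $\ker H\cap\ker l_\varphi^*$, computed along the invariant solution. This describes the solutions on which the rank drops, a question raised in the conclusion of [1].

**Remark 4.** Consider a weakly nonlocal operator [20]
$$
H=H_0+\sum_{i,j=1}^n c^{ij}w_iD^{-1}w_j^{T},
$$
where $(c^{ij})$ is constant, symmetric and nondegenerate. Suppose that the Taylor series of the tails $w_i$ at $s$ are linearly independent, and that the degree of nonlocality is $n$. Since $B^*H=-A^*$ has no nonlocal part, $B^*w_i=0$. So the tails span $\ker B^*$. If they commute with $X$, they span $L_s\cap V_s$, and the reduction is a Poisson bracket on the functions invariant under their flows.

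### 5.3. Fixed points of Bäcklund transformations

Let $\tilde u=\phi$ be a differential substitution that maps solutions of $\mathcal E$ to solutions. A tilde on an operator means that it is evaluated on $\tilde u$. We call $\phi$ *canonical* if $l_\phi$ is invertible and, for some operator $C$,
$$
\operatorname{diag}\big(l_\phi,(l_\phi^*)^{-1}\big)M=\tilde MC . \tag{5.2}
$$
For a local operator $H$ we require only $l_\phi Hl_\phi^*=\tilde H$, without invertibility.

**Theorem 4.** *Suppose that $\phi$ is canonical and that $\phi=u$ is a finite-dimensional system. Then this system carries the Dirac structure*
$$
L_s=\{(\xi,\Gamma_\phi(\cdot,p))\ :\ l_\phi\xi=\xi,\ \ l_\phi^*p=p,\ \ B^*\xi+A^*p=0\}.
$$
*It is Poisson if the Hamiltonian operator is local.*

**Proof.** Equip $\mathcal E\times\mathcal E$, with variables $(u,\tilde u)$, with the direct sum of the pairs $(A,-B)$ and $(\tilde A,\tilde B)$. For $G=\tilde u-\phi$, the system $\Theta=0$ reads
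$$
Bf=l_\phi^*p,\qquad \tilde B\tilde f=p,\qquad \tilde A\tilde f=l_\phi Af .
$$
By (5.2) and (D2), it is equivalent to $p=(l_\phi^*)^{-1}Bf$, $\tilde f=Cf$. So $G=0$ is coisotropic. In the local case, coisotropy is exactly the condition $l_\phi Hl_\phi^*=\tilde H$.

The case $\phi=u$ shows that the diagonal $F=\tilde u-u$ is coisotropic. Now apply Theorem 1. The covectors are the pairs $(p,-p)$ with $l_\phi^*p=p$, and they act by $\Gamma_\phi(\cdot,p)$. ∎

An $n$-periodic chain $u_{j+1}=\phi(u_j)$ is the fixed locus of the substitution $\tilde u_{j+1}=\phi(u_j)$ on $\mathcal E^n$. So Theorem 4 also covers periodic chains.

## 6. Examples

In this section a prime denotes $D$. The purpose of the examples is to show the construction at work and to compare it with a known bracket.

### 6.1. Standing waves of the NLS system

Write the two fields of the NLS (AKNS) system as $e^y$ and $ae^{-y}$. The system becomes
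$$
y_t=y''+y'^2+2a,\qquad a_t=J',\qquad J=2ay'-a' .
$$
Its second Hamiltonian operator [8, 9] is
$$
H=\begin{pmatrix}-2D^{-1}&D+y'\\ D-y'&2aD+a'\end{pmatrix}.
$$
It corresponds to the pair
$$
A(r,Q)=\big(-2r+Q'+y'Q,\ \ r''-y'r'+2aQ'+a'Q\big),\qquad B(r,Q)=(r',Q).
$$
Condition (D2) holds because $r$ can be recovered from $Q$ and the first component of $A(r,Q)$. The degree of nonlocality is $1$.

Take $\varphi=(y''+y'^2+2a-\omega,\ J')$ with a constant $\omega$. Then $(\varphi,\mathrm E(ay'))=M(\omega/2-a,\ y')$, so $X$ preserves $L$. The fibre coordinates on $\mathcal E_X$ are $y$, $b=y'$, $a$ and $J$. By Theorem 3, the space $L_s\cap V_s$ is spanned by $\partial_y$.

For a solution $(P,Q)$ of the adjoint system, we have $Q''=2P-2bQ'$ and
$$
\Gamma_\varphi=P\,\delta b+Q'\,\delta a+Q\,\delta J-(P'-2bP+2aQ')\,\delta y .
$$
On $L_s$ the coefficient of $\delta y$ vanishes, by isotropy. Substituting $r'=P$ into $\xi=A(r,Q)$ gives
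$$
\xi(b)=-bQ'+b'Q,\qquad \xi(a)=bP+a'Q .
$$
The admissible functions are those independent of $y$, and their bracket is
$$
\{b,a\}=b,\qquad \{J,b\}=\omega-b^2-2a,\qquad \{J,a\}=2ab-J .
$$
The function $Jb-ab^2+\omega a-a^2$ is a Casimir.

### 6.2. The periodic Toda lattice

This example uses both extensions at once. On the domain $a>0$, $a+y''>0$, the substitution
$$
\tilde a=a+y'',\qquad \tilde y=y+\log\tilde a
$$
is an invertible Bäcklund transformation of the same system (cf. [21]). It satisfies (5.2), with $C$ given by
$$
\tilde r=r-Q',\qquad \tilde Q=Q-\tilde r'/\tilde a .
$$
Indeed, the covector $(P,Q)$ is sent to $\tilde P=P-Q''$, $\tilde Q=Q-\tilde P/\tilde a$. The vector $\xi=A(r,Q)$ satisfies
$$
\xi(y)=-2\tilde r-Q'+y'Q,\qquad \xi(\tilde a)=-\tilde r''-y'\tilde r'+2\tilde aQ'+\tilde a'Q .
$$
Substituting $Q=\tilde Q+\tilde r'/\tilde a$ yields $(\xi(\tilde y),\xi(\tilde a))=\tilde A(\tilde r,\tilde Q)$.

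The $n$-periodic chain, for $n\geqslant3$, is the Toda lattice
$$
y_j''=a_{j+1}-a_j,\qquad a_j=e^{y_j-y_{j-1}} .
$$
Put $b_j=y_j'$. The space $L_s$ is parametrized by the solutions of
$$
Q_j'=r_j-r_{j+1},\qquad r_j'=a_j(Q_{j-1}-Q_j).
$$
Each link of the chain contributes $Q_j\,\delta b_j-Q_j'\,\delta y_j$ to $\Gamma_\phi$. Hence $L_s$ consists of the pairs $(\xi,\alpha)$ with
$$
\begin{gathered}
\alpha=\sum_j\big(Q_j\,\delta b_j-r_j\,\delta\log a_j\big),\qquad \xi(y_j)=b_jQ_j-r_j-r_{j+1},\\
\xi(b_j)=a_{j+1}Q_{j+1}-a_jQ_{j-1}+b_j(r_j-r_{j+1}),
\end{gathered}
$$
where the values $r_j$, $Q_j$ are arbitrary. The space $L_s\cap V_s$ is spanned by $\sum_j\partial_{y_j}$. On the Flaschka variables, the nonzero brackets are
$$
\{b_j,a_j\}=a_jb_j,\quad \{b_j,a_{j+1}\}=-a_{j+1}b_j,\quad \{b_j,b_{j+1}\}=-a_{j+1},\quad \{a_j,a_{j+1}\}=-a_ja_{j+1}.
$$
This is the known quadratic Toda bracket [22].

### 6.3. The dressing chain

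Theorem 1 also applies to transformations that are not substitutions. The KdV equation $u_t=6uu'-u'''$ has the Hamiltonian pencil spanned by $D$ and $H=-D^3+4uD+2u'$. Consider the Darboux relation
$$
u=f'+f^2+\lambda,\qquad \tilde u=-f'+f^2+\lambda,\qquad f>0 .
$$
It is the subsystem of $\mathcal E\times\mathcal E$ given by $F=u-\tilde u-2f'$, where $f=\sqrt{(u+\tilde u)/2-\lambda}$. Its linearization is $l_F=(1-\varrho,\,-1-\varrho)$, with $\varrho=D\circ(2f)^{-1}$.

This subsystem is coisotropic for $D\oplus(-D)$, because $\varrho D+D\varrho^*=0$. On it we also have
$$
H-4\lambda D=(2f+D)D(2f+D)^*,\qquad \tilde H-4\lambda D=(2f-D)D(2f-D)^*,
$$
and $(1-\varrho)(2f+D)=(1+\varrho)(2f-D)$. So it is coisotropic for the whole pencil.

Intersect $n$ such relations, with parameters $\lambda_j$, with the cyclic diagonal $\tilde u_j=u_{j+1}$. The result is the dressing chain
$$
f_j'+f_{j+1}'=f_j^2-f_{j+1}^2+\lambda_j-\lambda_{j+1},
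$$
which for odd $n$ can be solved for the derivatives. Theorem 1 equips it with a Poisson pencil inherited from KdV. That this chain is bi-Hamiltonian was found by Veselov and Shabat [7].

## 7. Conclusion

The inheritance of Hamiltonian structures requires neither locality of the operator nor an infinitesimal symmetry. It suffices that the reduced system be an intersection of two coisotropic subsystems of complementary codimensions. The inherited object is a Dirac structure, and Theorem 3 determines when a symmetry reduction gives a bivector.

Our results concern evolution systems with one space variable. We have not treated the non-evolutionary $\ell$-normal systems that [1] handles under an additional nondegeneracy hypothesis. For a rational operator, the theorems apply at points where a decomposition satisfying (D2) is regular. The behavior of the reduced structure at the remaining points is left open.

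## References

1. K. Druzhkov, Invariant reduction for partial differential equations. III: Poisson brackets, arXiv preprint, July 2025.
2. O. I. Bogoyavlenskii, S. P. Novikov, The relationship between Hamiltonian formalisms of stationary and nonstationary problems, Funct. Anal. Appl. 10 (1976).
3. O. I. Mokhov, On the Hamiltonian property of an arbitrary evolution system on the set of stationary points of its integral, Math. USSR-Izv. 31 (1988), 657–664.
4. M. Antonowicz, A. P. Fordy, S. Wojciechowski, Integrable stationary flows: Miura maps and bi-Hamiltonian structures, Phys. Lett. A 124 (1987).
5. A. P. Fordy, Q. Huang, Stationary flows revisited, SIGMA 19 (2023), 015.
6. K. Druzhkov, A. Cheviakov, Invariant reduction for partial differential equations. II: The general framework, arXiv:2501.09313.
7. A. P. Veselov, A. B. Shabat, Dressing chains and the spectral theory of the Schrödinger operator, Funct. Anal. Appl. 27 (1993).
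8. I. Dorfman, *Dirac Structures and Integrability of Nonlinear Evolution Equations*, Wiley, 1993.
9. A. De Sole, V. G. Kac, Non-local Poisson structures and applications to the theory of integrable systems, Jpn. J. Math. 8 (2013); arXiv:1302.0148.
10. A. Weinstein, Coisotropic calculus and Poisson groupoids, J. Math. Soc. Japan 40 (1988).
11. T. Courant, Tangent Dirac structures, J. Phys. A 23 (1990).
12. V. Baranovsky, V. Ginzburg, Gerstenhaber–Batalin–Vilkovisky structures on coisotropic intersections, Math. Res. Lett. 17 (2010).
13. V. Melani, P. Safronov, Derived coisotropic structures II: stacks and quantization, arXiv:1704.03201.
14. M. Mayrand, Shifted coisotropic structures for differentiable stacks, arXiv:2312.09214.
15. D. S. Kaparulin, S. L. Lyakhovich, A. A. Sharapov, Rigid symmetries and conservation laws in non-Lagrangian field theory, arXiv:1001.0091.
16. A. A. Sharapov, Peierls brackets in non-Lagrangian field theory, arXiv:1408.2329.
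17. N. Katz, Nilpotent connections and the monodromy theorem, Publ. Math. IHÉS 39 (1970).
18. T. Courant, Dirac manifolds, Trans. Amer. Math. Soc. 319 (1990).
19. S. Carpentier, A. De Sole, V. G. Kac, Rational matrix pseudodifferential operators, Selecta Math. 20 (2014).
20. A. Ya. Maltsev, S. P. Novikov, On the local systems Hamiltonian in the weakly nonlocal Poisson brackets, Physica D 156 (2001).
21. A. N. Leznov, A. B. Shabat, R. I. Yamilov, Canonical transformations generated by shifts in nonlinear lattices, Phys. Lett. A 174 (1993).
22. M. Adler, On a trace functional for formal pseudo-differential operators and the symplectic structure of the Korteweg–de Vries type equations, Invent. Math. 50 (1979).
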